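\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\sen}{\mathfrak{s}}
\newcommand{\kk}{\mathbf{k}}
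\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}

\title{\textbf{On Sen's theorems over arbitrary valued fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Sen's theorems on \(p\)-adic Lie extensions from local fields to all complete real-valued extensions of the field of \(p\)-adic numbers.
The different grows linearly along such an extension, up to a bounded error, and its slope is the dimension of the space of Sen operators.
The rational hull of this space is the Lie algebra of the almost inertia group.
A \(p\)-adic representation becomes trivial over the completed algebraic closure exactly when almost inertia acts on it through a finite quotient.
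\end{abstract}

\bigskip
\noindent{\small\textbf{Keywords:} Sen theory, ramification, valued fields, perfectoid fields.}\par
\noindent{\small\textbf{Mathematics Subject Classification (2020):} Primary: \texttt{11S15}. Secondary: \texttt{11F80}, \texttt{12J25}, \texttt{14G45}.}
\tableofcontents

\section{Introduction}

Fix a prime \(p\).
This article describes the ramification of the \(p\)-adic Lie extensions of a non-archimedean field of mixed characteristic, with no hypothesis on the value group, on the residue field, or on the defect.

Throughout, \(L\) is an extension of \(\Qp\) which is complete for a real valuation \(v\) with \(v(p)=1\).
We write \(\bar{L}\) for an algebraic closure of \(L\), \(C\) for its completion, and \(G_L\) for \(\Gal(\bar{L}/L)\).

Let \(M/L\) be a Galois extension whose group \(G\) is a \(p\)-adic Lie group of dimension \(d\), with Lie algebra \(\gf\).
Choose a small lattice \(\Lambda \subset \gf\) (see \S~\ref{subsec:lattices}), and let \(L_n\) be the fixed field of \(G_n = \exp(p^n\Lambda)\).

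\subsection{Motivation}

Suppose first that \(v\) is discrete on \(L\) with perfect residue field.
Building on the work of Tate~\cite{Tate1967} on \(\Zp\)-extensions, and answering questions of Serre (see~\cite{Serre1967}), Sen~\cite{Sen1972,Sen1973,Sen1980} obtained the following results.
\begin{enumerate}
\item On the inertia subgroup of \(G\), the ramification filtration is equivalent to the Lie filtration.
Consequently, if inertia is infinite, then the different of \(L_n/L\) has valuation \(n+O(1)\).
\item The Lie algebra of inertia is the smallest \(\Qp\)-subspace of \(\gf\) whose \(C\)-span contains the Sen operator.
\item A \(p\)-adic representation \(V\) of \(G_L\) is \emph{\(C\)-admissible}, meaning that \(C\otimes_{\Qp}V\) has a \(G_L\)-invariant basis, if and only if inertia acts on \(V\) through a finite quotient.
\end{enumerate}

Many fields met in \(p\)-adic geometry are not of this kind.
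The completed residue fields of rigid analytic spaces, and the completions of infinite extensions of \(\Qp\), may have a dense value group, an imperfect residue field, and extensions with defect.
One is led to ask what becomes of Sen's theorems over such fields.

For discrete valuations with imperfect residue field, Hyodo~\cite{Hyodo1987} studied the ramification of cyclic extensions, Brinon~\cite{Brinon2003} constructed Sen operators, and Ohkubo~\cite{Ohkubo2014} proved the analogue of the second statement.
For dense valuations, normalised traces were constructed by Iovita and Zaharescu~\cite{IovitaZaharescu1999} in the cyclotomic tower over algebraic extensions of \(\Qp\) which are not deeply ramified, and by He~\cite{He2025} in a suitable Kummer tower over a general valued field.
He~\cite{He2024} also related the geometric Sen operators of Pan~\cite{Pan2022} and Rodr\'iguez Camargo~\cite{Rodriguez2022} to the perfectoidness of residue fields in towers of varieties.
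To our knowledge, no version of the three statements was available for a general pair \((L,M)\).
They cannot hold as they stand: all three fail for the cyclotomic character of the field in Example~\ref{ex:inertia}.

\subsection{Main results}

We need three definitions.
\begin{itemize}
\item The \emph{different} of a finite extension \(E'/E\) is measured by the norm of the trace:
\[
\delta(E'/E) = \inf_{x \in E'^{\times}} \bigl( v(\Tr_{E'/E}x) - v(x) \bigr).
\]
\item The \emph{almost inertia group} \(J \subseteq G\) consists of the elements \(g\) such that
\[
\inf_{x\in N^\times} v\bigl(g(x)/x-1\bigr) > 0
\]
for every finite Galois subextension \(N/L\) of \(M/L\).
The same definition for \(\bar{L}/L\) gives a subgroup \(J_L \subseteq G_L\).
If \(v\) is discrete on \(L\), then \(J_L\) is the wild inertia group.
\item An element \(x \in \hat{M}\) is \emph{differentiable} if there is a \(\Qp\)-linear map \(\D x : \gf \to \hat{M}\) such that \(\exp(\xi)x - x - \D x(\xi) = o(|\xi|)\) as \(\xi \to 0\).
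The \emph{Sen space} \(\sen \subseteq \hat{M}\otimes_{\Qp}\gf\) is the common kernel of the \(\hat{M}\)-linear extensions of the maps \(\D x\).
\end{itemize}
The last definition is modelled on a theorem of Berger and Colmez~\cite{BergerColmez2016}, by which Sen's operator kills locally analytic vectors.
Over a finite extension of \(\Qp\), the space \(\sen\) is spanned by that operator (see \S~\ref{subsec:discrete}).

\begin{theorem} \label{thm:growth}
As \(n \to \infty\), we have
\[
\delta(L_n/L) = n \cdot \dim_{\hat{M}} \sen + O(1).
\]
\end{theorem}

\begin{theorem} \label{thm:lie}
The Lie algebra of \(J\) is the smallest \(\Qp\)-subspace \(\hf \subseteq \gf\) such that \(\sen \subseteq \hat{M}\otimes_{\Qp}\hf\).
\end{theorem}

\begin{theorem} \label{thm:admissible}
A \(p\)-adic representation of \(G_L\) is \(C\)-admissible if and only if \(J_L\) acts on it through a finite quotient.
\end{theorem}

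\begin{remark}
Theorem~\ref{thm:growth} extends the part of Sen's first statement which concerns the different.
We do not define a ramification filtration for general valuations.
\end{remark}

\begin{remark}
We deduce a necessary and sufficient condition for Tate's normalised traces to be continuous on \(M\) (\S~\ref{subsec:traces}).
We also deduce that \(L\) is perfectoid if and only if all \(p\)-adic representations of \(G_L\) are \(C\)-admissible (\S~\ref{subsec:perfectoid}).
\end{remark}

\subsection{Outline of the proof}

The only arithmetic input in the three theorems is Ax's approximation theorem~\cite{Ax1970}, whose constant is the same for all fields.

In a cyclic extension of degree \(p^m\) with generator \(\sigma\), the different measures how well the equation \(\sigma z - z = 1\) can be solved.
From this we show that the differents of the successive layers are close to \(0\) below a certain level and close to \(1\) above it, with errors which decay exponentially away from that level.

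As in Sen's work~\cite{Sen1972}, we approach \(G\) through its abelian subquotients \(G_n/G_{2n}\).
We shrink the lattice \(\Lambda\) independently in each of \(d\) directions, which gives fields \(L_\kk\) indexed by certain \(\kk \in \N^d\).
The cyclic case shows that \(\delta(L_\kk/L)\) is locally a maximum of affine functions with integral slopes, up to a bounded error.
This yields an integral slope \(r\) on the diagonal, but there the errors might accumulate.
We therefore follow a path away from the diagonal, on which \(r\) of the directions stay far ahead of the others.
Along that path the errors are summable.

The remaining \(d-r\) directions produce \(d-r\) differentiable vectors, and this identifies \(r\) with \(\dim \sen\).
Theorem~\ref{thm:lie} requires one further estimate: an abelian base change of exponent \(p^m\) and rank \(d\) lowers the different of a cyclic extension by at most \(m+O(1)\), whereas the obvious bound is \(dm\).

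\subsection{Organisation of the article}

Section~\ref{sec:traces} contains the formal properties of the different and of almost inertia.

Section~\ref{sec:abelian} treats finite abelian extensions, with constants independent of the fields.

Section~\ref{sec:lie} contains the proofs of the three theorems.

Section~\ref{sec:examples} compares them with the classical statements and gives applications and examples.

\subsection{Notation}

The letters \(E\), \(F\) and \(N\), possibly decorated, denote finite extensions of \(L\) inside \(\bar{L}\).
We write \(G_E = \Gal(\bar{L}/E)\), and \(\Oc\) with a subscript denotes a valuation ring.
A \emph{\(p\)-adic representation} is a continuous representation on a finite dimensional \(\Qp\)-vector space.

For \(S \subseteq \{1,\dots,d\}\), we write \(\one_S \in \N^d\) for its indicator vector, and we put \(\one = (1,\dots,1)\).
For \(\kk = (k_1,\dots,k_d)\), we put \(k_S = \sum_{i\in S}k_i\).

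\section{Traces and almost inertia}
\label{sec:traces}

\subsection{Ax's theorem}

We use the following form of the main estimate of~\cite{Ax1970}.

\begin{theorem}[Ax] \label{thm:ax}
Let \(x \in C\) and \(\lambda \in \R\).
If \(v(gx-x) \geq \lambda\) for all \(g \in G_E\), then there is \(y \in E\) with \(v(x-y) \geq \lambda - 2\).
\end{theorem}

Ax proves this for \(x \in \bar{L}\), over any henselian base field, with the constant \(p/(p-1)^2 \leq 2\).
The case \(x \in C\) follows by density.
His theorem also shows that the subfield of \(C\) fixed by \(\Gal(\bar{L}/M)\) is \(\hat{M}\).

\subsection{The different}

By linearity of the trace,
\[
\delta(E'/E) = -\sup\{v(\alpha) : \alpha \in E',\ \Tr_{E'/E}\alpha = 1\}.
\]
We will also use the complementary quantity
\[
\eps(E'/E) = v([E':E]) - \delta(E'/E).
\]
The normalised trace \([E':E]^{-1}\Tr_{E'/E}\) lowers valuations by at most \(\eps(E'/E)\).

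\begin{lemma} \label{lem:formal}
The functions \(\delta\) and \(\eps\) are non-negative and additive in towers.
If \(N/E\) is Galois and \(F/E\) is finite, then
\[
\delta(N/E) - \delta(F/E) \leq \delta(NF/F) \leq \delta(N/E).
\]
In particular, \(\delta(NF/E) \leq \delta(N/E) + \delta(F/E)\).
\end{lemma}

\begin{proof}
The trace does not lower valuations, and \(\Tr_{E'/E}(1) = [E':E]\).
This gives non-negativity.

Let \(E \subseteq E' \subseteq E''\).
Transitivity of the trace gives \(\delta(E''/E) \geq \delta(E''/E') + \delta(E'/E)\).
The product of an element of trace \(1\) for \(E''/E'\) and an element of trace \(1\) for \(E'/E\) has trace \(1\) for \(E''/E\), which gives the opposite inequality.

By additivity, \(\delta(NF/F) + \delta(F/E) = \delta(NF/E) \geq \delta(N/E)\).
Finally, \(\Tr_{NF/F}\) restricts to \(\Tr_{N/N\cap F}\) on \(N\), so that \(\delta(NF/F) \leq \delta(N/N\cap F) \leq \delta(N/E)\).
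\end{proof}

We use this lemma constantly, often without mention.

\subsection{Almost inertia}

Borrowing a term of Temkin~\cite{Temkin2016}, we call a Galois extension \emph{almost tame} if \(\delta\) vanishes on its finite subextensions.
For a finite Galois extension \(N/E\) and \(g \in \Gal(N/E)\), put
\[
i_N(g) = \inf_{x \in N^\times} v(gx/x-1), \qquad J(N/E) = \{g : i_N(g) > 0\}.
\]
The function \(i_N\) is invariant under conjugation and satisfies \(i_N(gh) \geq \min(i_N(g),i_N(h))\).
Hence \(J(N/E)\) is a normal subgroup.

\begin{proposition} \label{prop:inertia}
Let \(N/E\) be a finite Galois extension.
\begin{enumerate}
\item The group \(J(N/E)\) is a \(p\)-group.
It is trivial if and only if \(\delta(N/E) = 0\).
\item The fixed field of \(J(N/E)\) is almost tame over \(E\).
\item For each Galois subextension \(N'/E\), the image of \(J(N/E)\) in \(\Gal(N'/E)\) is \(J(N'/E)\).
\end{enumerate}
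\end{proposition}

\begin{proof}
Write \(I = J(N/E)\).

(1) Let \(g \in I\) have prime order \(q\), and let \(F\) be its fixed field.
Then \(v(\Tr_{N/F}x - qx) \geq v(x) + i_N(g)\) for all \(x \in N\).
If \(q \neq p\), this makes \(\Tr_{N/F}\) injective, which is absurd.
So \(q = p\), and \(\delta(N/E) \geq \delta(N/F) \geq \min(1,i_N(g)) > 0\).

Conversely, suppose that \(I\) is trivial, and let \(\eta > 0\).
For each \(g \neq 1\), choose \(x_g \in N^\times\) with \(v(gx_g - x_g) \leq v(x_g) + \eta\).
The function
\[
h \longmapsto \prod_{g \neq 1} \frac{hx_g - gx_g}{x_g - gx_g}
\]
on \(\Gal(N/E)\) is the indicator function of the identity.
Expanding the product writes it as \(h \mapsto \sum_\nu a_\nu h(b_\nu)\), with \(v(a_\nu b_\nu) \geq -\eta[N:E]\).
Summing over \(h\) gives \(1 = \sum_\nu a_\nu \Tr_{N/E}(b_\nu)\).
Thus \(\delta(N/E) \leq \eta[N:E]\) for every \(\eta > 0\).

(2) Let \(g \in \Gal(N/E)\), and let \(\eta > 0\) be such that \(i_{N^I}(g) \geq \eta\).
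By (1), it suffices to prove that \(g \in I\).
For \(x \in N^\times\), the polynomial \(P(T) = \prod_{h \in I}(T - hx)\) has coefficients in \(N^I\), and its conjugate \(gP\) vanishes at \(gx\).
Hence
\[
v(P(gx)) = v\bigl((P - gP)(gx)\bigr) \geq |I|\,v(x) + \eta.
\]
So \(v(gx - hx) \geq v(x) + \eta/|I|\) for some \(h \in I\).
It follows that \(i_N(g) \geq \min\bigl(\eta/|I|, \min_{h \in I}i_N(h)\bigr) > 0\).

(3) The image of \(I\) is contained in \(J(N'/E)\).
Its fixed field is almost tame by (2), so \(J(N'/E)\) acts trivially on that field by (1).
\end{proof}

Passing to the limit, we obtain the following.

\begin{corollary} \label{cor:inertia}
The group \(J\) is a closed normal pro-\(p\) subgroup of \(G\), it is the image of \(J_L\), and \(M^J/L\) is almost tame.
For \(E \subseteq M\), the extension \(M/E\) is almost tame if and only if \(J \cap \Gal(M/E)\) is trivial.
\end{corollary}

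\begin{proof}
The group \(J\) is the inverse limit of the groups \(J(N/L)\), and the transition maps are surjective.
The same holds for \(J_L\).
For the last assertion, note that \(i_N(g)\) does not depend on the base field, so the almost inertia group of \(M/E\) is \(J \cap \Gal(M/E)\).
\end{proof}

\section{Abelian extensions}
\label{sec:abelian}

\subsection{A difference equation}

\begin{lemma} \label{lem:equation}
Let \(E'/E\) be cyclic of degree \(p^m\) with generator \(\sigma\), and let \(\chi : G_E \to \Z/p^m\Z\) be the corresponding character, normalised by \(\chi(\sigma) = 1\).
\begin{enumerate}
\item If \(\alpha \in E'\) has trace \(1\), then there is \(z \in E'\) with
\[
v(z) \geq v(\alpha), \qquad \sigma z - z = 1 - p^m\alpha.
\]
\item Let \(\lambda \geq 0\).
If some \(z \in C\) satisfies \(v(gz - z - \chi(g)) \geq m - \lambda\) for all \(g \in G_E\), then \(\delta(E'/E) \leq \lambda + 2\).
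\end{enumerate}
In (2), the condition does not depend on the lift of \(\chi(g)\) to \(\Zp\).
\end{lemma}

\begin{proof}
For (1), take \(z = -\sum_{j=0}^{p^m-1} j\,\sigma^j\alpha\).

For (2), Theorem~\ref{thm:ax} over \(E'\) gives \(z' \in E'\) with \(v(z - z') \geq m - \lambda - 2\).
The element \(\beta = 1 - (\sigma z' - z')\) has trace \(p^m\) and valuation at least \(m - \lambda - 2\).
\end{proof}

\subsection{Cyclic extensions}

The next two lemmas compare successive layers of a cyclic extension.
For discrete valuations, inequalities of this type are due to Hyodo~\cite{Hyodo1987}.

\begin{lemma} \label{lem:layers}
Let \(E''/E\) be cyclic of \(p\)-power degree, and let \(E'\) be an intermediate field with \([E'':E'] = p^m\).
\begin{enumerate}
\item If \(\delta(E''/E') < m/2\), then \(\delta(E'/E) \leq \delta(E''/E')\).
\item If \(\delta(E''/E') < m - 2\), then \(\delta(E'/E) \leq 2\).
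\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\sigma\) generate \(\Gal(E''/E)\), and put \(q = [E':E]\).
Choose \(\alpha\) with \(\Tr_{E''/E'}\alpha = 1\) such that \(t = -v(\alpha)\) satisfies \(t < m/2\) in case (1), and \(t < m-2\) in case (2).
Put \(\beta = p^m\alpha\), so that \(v(\beta) = m - t > 0\).
By Lemma~\ref{lem:equation}, there is \(z \in E''\) with \(v(z) \geq -t\) and
\[
\sigma^q z - z = 1 - \beta.
\]
In case (2), we use Theorem~\ref{thm:ax} to subtract from \(z\) an element of \(E'\), so that instead \(v(z) \geq -2\).

The element \(u = \sigma z - z\) satisfies
\[
\sum_{j=0}^{q-1}\sigma^j u = 1 - \beta, \qquad (\sigma^q - 1)u = -(\sigma - 1)\beta.
\]
By the second identity, \(v(gu - u) \geq m - t\) for all \(g \in \Gal(E''/E')\).
There is therefore \(u' \in E'\) with \(v(u - u') > 0\).
In case (2) this is Theorem~\ref{thm:ax}.
In case (1), we take \(u' = \Tr_{E''/E'}(\alpha u)\), for which \(u' - u = \sum_g g(\alpha)(gu - u)\) has valuation at least \(m - 2t\).

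By the first identity, \(\Tr_{E'/E}u'\) is a unit.
Hence \(\delta(E'/E) \leq -v(u') \leq \max(0,-v(z))\).
This proves (2), and it proves (1) on letting \(t\) tend to \(\delta(E''/E')\).
\end{proof}

\begin{lemma} \label{lem:kummer}
Let \(E_2/E_0\) be cyclic of degree \(p^2\) with middle field \(E_1\), and suppose that \(\mu_{p^2} \subset E_0\).
Put \(\eps_k = \eps(E_k/E_{k-1})\).
If \(\eps_1 < 1/(p+1)\), then \(\eps_2 \leq \eps_1/p\).
\end{lemma}

\begin{proof}
Let \(y\) be a Kummer generator of \(E_2/E_0\).
Each \(\beta \in E_2\) is uniquely a sum \(\sum_{j=0}^{p^2-1}\beta_j\) with \(\beta_j \in E_0y^j\).
As \(\beta_j = p^{-2}y^j\Tr_{E_2/E_0}(y^{-j}\beta)\), we have \(v(\beta_j) \geq v(\beta) - \eps_1 - \eps_2\).

Let \(\eta > 0\), and choose \(\beta\) with \(\Tr_{E_2/E_1}\beta = p\) and \(v(\beta) \geq \eps_2 - \eta\).
The trace condition says that \(\beta_0 = 1\), and that \(\beta_j = 0\) when \(j\) is a non-zero multiple of \(p\).
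So \(\beta' = \sum_j\beta_j^p\), which lies in \(E_1\), satisfies \(\Tr_{E_1/E_0}\beta' = p\).
By the multinomial theorem, \(v(\beta' - \beta^p) \geq 1 - p(\eps_1 + \eta)\).
Consequently,
\[
\eps_1 \geq v(\beta') \geq \min(p\eps_2,\ 1 - p\eps_1) - p\eta.
\]
Since \(1 - p\eps_1 > \eps_1\), the lemma follows as \(\eta \to 0\).
\end{proof}

From now on, we put \(\kappa = 4/5\) and \(c_1 = \kappa^{-3p-7}\).

\begin{proposition} \label{prop:cyclic}
Let \(E_m/E_0\) be cyclic of degree \(p^m\), and let \(E_k\) be its layer of degree \(p^k\).
Put \(a = \eps(E_m/E_0)\).
For \(0 \leq k \leq m\),
\begin{equation} \label{eq:cyclic}
0 \leq \delta(E_k/E_0) - \max(0,k-a) \leq 2,
\end{equation}
and for \(1 \leq k \leq m\),
\begin{equation} \label{eq:exponential}
\delta(E_k/E_{k-1}) \leq c_1\kappa^{a-k}, \qquad \eps(E_k/E_{k-1}) \leq c_1\kappa^{k-a}.
\end{equation}
\end{proposition}

\begin{proof}
Put \(T_k = \delta(E_k/E_0)\).
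By additivity, \(T_k = k - a + \eps(E_m/E_k)\).
Lemma~\ref{lem:layers}~(2) says that \(T_k \leq 2\) or \(\eps(E_m/E_k) \leq 2\).
This proves~\eqref{eq:cyclic}.

Let \(b \leq m\) be the largest index with \(T_b \leq 2\).
By~\eqref{eq:cyclic} and the bound \(a \leq m\), we have \(b - 2 \leq a \leq b + 1\).
Lemma~\ref{lem:layers}~(1) gives
\begin{equation} \label{eq:doubling}
T_{k+1} \geq T_k + \min(T_k, 1/2) \qquad (0 \leq k < m).
\end{equation}
In particular \(T_k \leq \kappa T_{k+1}\) for \(k < b\).
Hence \(\delta(E_k/E_{k-1}) \leq 2\kappa^{b-k}\) for \(k \leq b\), and this bound is trivial for \(k > b\).
The first inequality in~\eqref{eq:exponential} follows.

For the second, it suffices to prove that \(\eps(E_k/E_{k-1}) \leq \kappa^{k-b-3p-5}\), and we may assume that \(k > b + 3p + 5\).
Put \(E'_j = E_j(\mu_{p^2})\).
The degree \([E'_j:E_j]\) divides \(p(p-1)\).
So \(E'_m/E'_1\) is cyclic of degree \(p^{m-1}\), and \(\delta(E'_j/E_j) \leq 1\).
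For \(j \geq 2\), put \(\eps'_j = \eps(E'_j/E'_{j-1})\), which is at least \(\eps(E_j/E_{j-1})\).
As \(T_{b+1} > 2\), Lemmas~\ref{lem:formal} and~\ref{lem:layers}~(2) give
\[
\sum_{j=b+2}^{m}\eps'_j \leq \eps(E_m/E_{b+1}) + 1 \leq 3.
\]
So \(\eps'_j < 1/(p+1)\) for some \(j\) with \(b + 2 \leq j \leq b + 3p + 5\).
Repeated use of Lemma~\ref{lem:kummer} then gives \(\eps'_k \leq p^{j-k} \leq \kappa^{k-b-3p-5}\).
\end{proof}

\subsection{Homocyclic extensions}

Let \(E'/E\) be a Galois extension with group \((\Z/p^m\Z)^d\), and let \(\sigma_1,\dots,\sigma_d\) be a basis of this group.
For \(\kk \in \{0,\dots,m\}^d\), let \(E_\kk\) be the field fixed by the elements \(\sigma_i^{p^{k_i}}\).
For \(S \subseteq \{1,\dots,d\}\), put \(\phi(S) = \delta(E_{m\one_S}/E) - m|S|\).

\begin{proposition} \label{prop:max}
For every \(\kk\), we have
\[
0 \leq \delta(E_\kk/E) - \max_S\bigl(\phi(S) + k_S\bigr) \leq 2d.
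\]
\end{proposition}

\begin{proof}
Let \(\kk'\) and \(\kk''\) be obtained from \(\kk\) by replacing \(k_i\) with \(0\) and with \(m\) respectively.
The extension \(E_{\kk''}/E_{\kk'}\) is cyclic of degree \(p^m\), so~\eqref{eq:cyclic} gives
\[
0 \leq \delta(E_\kk/E) - \max\bigl(\delta(E_{\kk'}/E),\ \delta(E_{\kk''}/E) - m + k_i\bigr) \leq 2.
\]
Apply this for \(i = 1,\dots,d\) in turn.
\end{proof}

The next proposition is needed only for Theorem~\ref{thm:lie}.

\begin{proposition} \label{prop:basechange}
There is a constant \(c_2\), depending only on \(d\), such that every cyclic extension \(X/E\) of \(p\)-power degree satisfies
\[
\delta(XE'/E') \geq \delta(X/E) - m - c_2.
\]
\end{proposition}

\begin{proof}
Let \([X:E] = p^w\), and let \(X_k\) be the layer of degree \(p^k\).
For \(F \supseteq E\), put \(a(F) = w - \delta(XF/F) \in [0,w]\).
We must show that \(a(E') \leq a(E) + m + c_2\).
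For \(F \subseteq F'\) and \(0 \leq k \leq w\), we have
\begin{gather}
a(F') \leq a(F) + \delta(F'/F), \label{eq:a1} \\
0 \leq \delta(X_kF/F) - \max(0,k-a(F)) \leq 2. \label{eq:a2}
\end{gather}
The first inequality is Lemma~\ref{lem:formal}.
For the second, write \(X \cap F = X_s\).
If \(k \geq s\), it is~\eqref{eq:cyclic} for \(XF/F\).
If \(k < s\), both terms vanish, because \(a(F) \geq s\).

We first prove that, with \(\lambda = \eps(E'/E)\),
\begin{equation} \label{eq:a3}
a(E') \leq a(E) + m + 3 + d(\lambda + 2).
\end{equation}
We may assume that \(a(E') \geq m\).
Put \(k = \lfloor a(E') \rfloor - m\) and \(Y = X_k\).
Let \(E^{(i)}\) be the fixed field of \(\sigma_i\).
By~\eqref{eq:a1}, \(a(E^{(i)}) \geq k\).
By~\eqref{eq:a2}, both \(\delta(YE^{(i)}/E^{(i)})\) and \(\delta(YE'/E')\) are then at most \(2\).
Hence
\[
\delta(YE'/YE^{(i)}) \geq \delta(E'/E^{(i)}) - 2 \geq m - \lambda - 2.
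\]
Let \(F_i\) be the fixed field of \(\sigma_{i+1},\dots,\sigma_d\).
The extension \(YE'/YE^{(i)}\) is a base change of \(YF_i/YF_{i-1}\).
Summing over \(i\), we get \(\delta(YE'/Y) \geq d(m - \lambda - 2)\).
Therefore
\[
k - a(E) \leq \delta(Y/E) = \delta(YE'/E') + \delta(E'/E) - \delta(YE'/Y) \leq 2 + d(\lambda + 2),
\]
which proves~\eqref{eq:a3}.

In general, the convex function \(x \mapsto \max_S(\phi(S) + |S|x)\) has at most \(d\) break points.
We can thus cut \([0,m]\) into at most \(2d+1\) intervals \([k,k']\) with integral ends, such that on each of them either \(k' = k + 1\) or a single set \(S\) attains the maximum throughout.
In the first case, \(a(E_{k'\one}) \leq a(E_{k\one}) + d\) by~\eqref{eq:a1}.
In the second case, put \(F = E_{k\one + (k'-k)\one_S}\).
Proposition~\ref{prop:max} gives
\[
\eps(F/E_{k\one}) \leq 2d, \qquad \delta(E_{k'\one}/F) \leq 2d.
\]
Apply~\eqref{eq:a3} to \(F/E_{k\one}\), and~\eqref{eq:a1} to \(E_{k'\one}/F\).
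This gives
\[
a(E_{k'\one}) \leq a(E_{k\one}) + (k' - k) + 3 + d(2d + 4).
\]
We conclude by summing over the intervals.
\end{proof}

\section{\texorpdfstring{\(p\)}{p}-adic Lie extensions}
\label{sec:lie}

The theorems are immediate when \(G\) is finite, so we assume that \(d \geq 1\).

\subsection{Small lattices}
\label{subsec:lattices}

We call a \(\Zp\)-lattice \(\Lambda \subset \gf\) \emph{small} if it is stable under \(\Ad(G)\), if \([\Lambda,\Lambda] \subseteq p^2\Lambda\), and if the exponential identifies \(\Lambda\), with the group law given by the Hausdorff series, with an open subgroup of \(G\).
Small lattices exist.
For \(n \geq 1\), the logarithm induces an isomorphism of groups
\[
G_n/G_{2n} \simeq p^n\Lambda/p^{2n}\Lambda.
\]
We refer to~\cite[Chapters~4 and~9]{DDMS1999} for these standard facts.

Fix a small lattice \(\Lambda\) with basis \(e_1,\dots,e_d\), and put \(Q_n = \{n,\dots,2n\}^d\).
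For \(\kk \in Q_n\), the set \(\exp\bigl(\bigoplus_i p^{k_i}\Zp e_i\bigr)\) is a subgroup between \(G_{2n}\) and \(G_n\).
Its fixed field \(L_\kk\) depends only on \(\kk\).
We put
\[
L_{n,S} = L_{n\one + n\one_S}.
\]
Section~\ref{sec:abelian} applies to \(L_{2n}/L_n\), with the basis \(\sigma_i = \exp(p^ne_i)\).

\subsection{Growth of the different}

\begin{proposition} \label{prop:growth}
There are an integer \(r\) and a subset \(S \subseteq \{1,\dots,d\}\) of cardinality \(r\) such that
\begin{enumerate}
\item \(\delta(L_n/L) = rn + O(1)\),
\item \(\eps(L_{n,S}/L_n) = O(\log n)\) and \(\delta(L_{2n}/L_{n,S}) = O(\log n)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(T(n) = \delta(L_n/L)\).
For any subset \(S\), put
\[
\Phi_S(\kk) = \delta(L_\kk/L) - k_S.
\]
On each \(Q_n\), this function is non-increasing in the coordinates \(i \in S\) and non-decreasing in the coordinates \(j \notin S\).
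For \(a \leq b \leq 2a\), let \(\Phi_S(a,b)\) be its value at the point whose coordinates are \(b\) on \(S\) and \(a\) elsewhere.
Proposition~\ref{prop:max} becomes
\begin{equation} \label{eq:max}
0 \leq \delta(L_\kk/L) - \max_S\bigl(\Phi_S(n,2n) + k_S\bigr) \leq 2d \qquad (\kk \in Q_n).
\end{equation}

\emph{Step 1: the slope.}
On \([n,2n]\), consider the convex function
\[
g_n(x) = \max_S\bigl(\Phi_S(n,2n) + |S|x\bigr).
\]
It has at most \(d\) break points, and \(0 \leq T - g_n \leq 2d\) at integers.

Put \(h = 8d + 1\) and \(I_k = [kh,(k+1)h]\).
Say that \(I_k\) \emph{has slope} \(s \in \{0,\dots,d\}\) if
\[
|T((k+1)h) - T(kh) - sh| \leq 2d.
\]
There is at most one such \(s\).
If \(I_k \subseteq [n,2n]\) and \(g_n\) is affine of slope \(s\) on \(I_k\), then \(I_k\) has slope \(s\).
Among any \(d+1\) consecutive intervals \(I_k\) inside \([n,2n]\), there is one on which \(g_n\) is affine.
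If two intervals \(I_k\) and \(I_{k'}\) inside \([n,2n]\), with \(k < k'\), have slopes \(s\) and \(s'\), then convexity gives \(sh - 4d \leq s'h + 4d\), and so \(s \leq s'\).

It follows that the slopes of those \(I_k\) which have a slope are eventually non-decreasing.
They are therefore eventually equal to some integer \(r\).
For large \(n\), the function \(g_n\) then has slope \(r\) on \([n + (d+2)h,\ 2n - (d+2)h]\).

Put \(U(n) = T(n) - rn\).
We have found a constant \(A_1\) such that, for large \(n\),
\begin{equation} \label{eq:window}
|U(x) - U(n)| \leq A_1 \qquad (n \leq x \leq 2n).
\end{equation}

\emph{Step 2: the directions.}
For \(|S| = r\), put
\[
\lambda_S(n) = U(n) - \Phi_S(n,2n) = \eps(L_{n,S}/L_n).
\]
Let \(Q_{n,S}\) be the set of \(\kk \in Q_n\) such that \(k_i \geq k_j\) for all \(i \in S\) and \(j \notin S\).
For large \(n\), we have
\begin{equation} \label{eq:skew}
U(n) - \lambda_S(n) \leq \Phi_S(\kk) \leq U(n) + A_1 \qquad (\kk \in Q_{n,S}).
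\end{equation}
Indeed, choose an integer \(x \in [n,2n]\) with \(k_j \leq x \leq k_i\) for all such \(i\) and \(j\).
Monotonicity gives \(\Phi_S(n,2n) \leq \Phi_S(\kk) \leq \Phi_S(x\one) = U(x)\).

For large \(n\), let \(S_n\) be a set attaining the maximum which defines \(g_n(\lfloor 3n/2 \rfloor)\).
Then \(|S_n| = r\), and \(\lambda_{S_n}(n) \leq A_2\), where \(A_2 = A_1 + 2d\).
Let \(\Sigma\) be the collection of the sets which equal \(S_n\) for infinitely many \(n\).
We claim that
\begin{equation} \label{eq:log}
\lambda_S(n) = O(\log n) \qquad (S \in \Sigma).
\end{equation}

Let \(n\) be large, let \(n \leq n' \leq 3n/2\), and suppose that \(\lambda_S(n) + A_2 < n/2\).
By~\eqref{eq:window} and~\eqref{eq:skew},
\begin{equation} \label{eq:lower}
\Phi_S(n',2n) \geq U(n') - A_1 - \lambda_S(n).
\end{equation}
Apply Proposition~\ref{prop:max} to \(L_{n',S}/L_{n'}\), at the intermediate field whose coordinates on \(S\) equal \(2n\).
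If the maximum were attained by a proper subset of \(S\), then, since \(\phi \leq 0\), we would have
\[
\Phi_S(n',2n) \leq U(n') - (2n - n') + 2d.
\]
This contradicts~\eqref{eq:lower}.
So the maximum is attained by \(S\), and \(\Phi_S(n',2n) \leq \Phi_S(n',2n') + 2d\).
Together with~\eqref{eq:lower}, this gives
\[
\lambda_S(n') \leq \lambda_S(n) + A_2.
\]

Now choose \(n_0\) with \(S_{n_0} = S\), and put \(n_{k+1} = \lfloor 3n_k/2 \rfloor\).
If \(n_0\) is large enough, then \((k+2)A_2 < n_k/2\) for all \(k\).
By induction, \(\lambda_S(n_k) \leq (k+1)A_2\), and \(\lambda_S(n) \leq (k+2)A_2\) for \(n_k \leq n \leq n_{k+1}\).
This proves~\eqref{eq:log}.

Assertion (2) follows for every \(S \in \Sigma\), since
\[
\delta(L_{2n}/L_{n,S}) = U(2n) - \Phi_S(n,2n) \leq \lambda_S(n) + A_1.
\]

\emph{Step 3: summable errors.}
Let \(S \in \Sigma\), let \(x\) be a large integer, and put \(\lambda = \lambda_S(2x) + A_1\).
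By~\eqref{eq:skew}, the values of \(\Phi_S\) on \(Q_{2x,S}\) differ by at most \(\lambda\).
We pass from \(\Phi_S(2x,3x)\) to \(\Phi_S(2x+2,3x+3)\) in at most \(3d\) moves, each of which increases one coordinate by \(1\).
Let \(\kk\) be the point before a move.
\begin{itemize}
\item Suppose that the move increases \(k_j\), with \(j \notin S\).
Let the \(j\)-th coordinate run from \(k_j\) to \(3x\).
This defines a cyclic extension with at least \(x-2\) layers, all indexed by points of \(Q_{2x,S}\).
Its different is at most \(\lambda\).
The move changes \(\Phi_S\) by the different of the first layer, which is at most \(c_1\kappa^{x-3-\lambda}\) by~\eqref{eq:exponential}.
\item Suppose that the move increases \(k_i\), with \(i \in S\).
Let the \(i\)-th coordinate run from \(2x+2\) to \(k_i + 1\).
This defines a cyclic extension with at least \(x-1\) layers, all indexed by points of \(Q_{2x,S}\).
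Its invariant \(\eps\) is at most \(\lambda\).
The move lowers \(\Phi_S\) by the invariant \(\eps\) of the last layer, which is at most \(c_1\kappa^{x-1-\lambda}\) by~\eqref{eq:exponential}.
\end{itemize}
By~\eqref{eq:log}, these bounds are summable over \(x\).
Hence \(\Phi_S(2x,3x)\) is bounded, for each of the finitely many \(S \in \Sigma\).

For large \(x\), the set \(S = S_{2x}\) belongs to \(\Sigma\), and
\[
\Phi_S(2x,3x) \leq U(2x) \leq \Phi_S(2x,3x) + A_2.
\]
Thus \(U\) is bounded on the even integers.
By~\eqref{eq:window} it is bounded, which is assertion (1).
\end{proof}

We keep this \(r\) and this \(S\) until the end of the section.

\subsection{Differentiable vectors}

Let \(\Dc \subseteq \Hom_{\Qp}(\gf,\hat{M})\) be the \(\hat{M}\)-span of the differentials \(\D x\).
By definition, \(\sen\) is the annihilator of \(\Dc\).
Theorem~\ref{thm:growth} amounts to the equality \(\dim\Dc = d - r\).

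\begin{lemma} \label{lem:upper}
We have \(\dim\Dc \leq d - r\).
\end{lemma}

\begin{proof}
Put \(s = \dim\Dc\).
There are a set \(I\) of \(s\) indices and elements \(\ell_j \in \Dc\), for \(j \in I\), such that the matrix \((\ell_j(e_{j'}))_{j,j' \in I}\) is the identity.
Choose \(A \geq 0\) with \(v(\ell_j(e_i)) \geq -A\) for all \(i\) and \(j\).

Fix \(m \geq 1\).
Write \(\ell_j = \sum_\nu y_\nu\,\D x_\nu\), and approximate each \(y_\nu \in \hat{M}\) closely by some \(y'_\nu \in M\).
Take \(n \geq m\) large.
Then the \(y'_\nu\) lie in \(L_n\), and \(z_j = p^{-n}\sum_\nu y'_\nu x_\nu\) satisfies
\[
v\bigl(\exp(\xi)z_j - z_j - p^{-n}\ell_j(\xi)\bigr) \geq m \qquad (\xi \in p^n\Lambda).
\]
Let \(\kk\) have coordinates \(n\) on \(I\) and \(n+m\) elsewhere, and put \(E = L_\kk\).
For \(\xi = \sum_i t_ip^{k_i}e_i\) with \(t_i \in \Zp\), we have \(v(p^{-n}\ell_j(\xi) - t_j) \geq m - A\).
By Lemma~\ref{lem:equation}~(2), the cyclic extension of \(E\) cut out by the character \(\exp(\xi) \mapsto t_j \bmod p^m\) has different at most \(A + 2\).
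The compositum of these \(s\) extensions is \(L_{n+m}\).
Hence
\[
\delta(L_{n+m}/L_n) \leq (d-s)m + s(A+2).
\]
The left-hand side is \(rm + O(1)\), uniformly in \(n\).
Letting \(m \to \infty\) gives \(r \leq d - s\).
\end{proof}

\begin{proposition} \label{prop:vectors}
For each \(j \notin S\), there is a differentiable \(x_j \in \hat{M}\) such that the matrix \((\D x_j(e_{j'}))_{j,j' \notin S}\) is the identity, and such that, for large \(n\),
\[
v\bigl(\exp(\xi)x_j - x_j - \D x_j(\xi)\bigr) \geq 5n/4 \qquad (\xi \in p^n\Lambda).
\]
\end{proposition}

\begin{proof}
Fix \(j \notin S\).
The constants in the symbols \(O(\log n)\) below do not depend on \(n\).

\emph{Step 1: approximate solutions.}
We work in \(L_{2n}\), with the commuting automorphisms \(\sigma_i = \exp(p^ne_i)\).
Write \(y \approx y'\) if \(v(y - y') \geq n - O(\log n)\).
Put \(a_j = 1\), and put \(a_{j'} = 0\) for the other indices \(j' \notin S\).
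We construct \(z \in L_{2n}\) and elements \(a_i \in L_n\), for \(i \in S\), such that
\begin{equation} \label{eq:approx}
(\sigma_i - 1)z \approx a_i \qquad (1 \leq i \leq d).
\end{equation}

The cyclic extension \(L_{n,S\cup\{j\}}/L_{n,S}\) has different \(O(\log n)\).
So Lemma~\ref{lem:equation}~(1) gives an element \(z\) satisfying~\eqref{eq:approx} for all indices outside \(S\).

Suppose that \(z\) satisfies~\eqref{eq:approx} on a set \(I\) of indices containing the complement of \(S\).
Let \(F \subseteq L_{n,S}\) be the field fixed by the \(\sigma_k\) with \(k \in I\).
For \(i \notin I\) and \(k \in I\), we have
\[
(\sigma_k - 1)(\sigma_i - 1)z \approx (\sigma_i - 1)a_k = 0.
\]
By Theorem~\ref{thm:ax}, \((\sigma_i - 1)z \approx u_i\) for some \(u_i \in F\).

Now fix \(i \notin I\), and let \(R\) be the normalised trace from \(F\) to its subfield fixed by \(\sigma_i\).
By Proposition~\ref{prop:growth}~(2) and the additivity of \(\eps\), the map \(R\) lowers valuations by \(O(\log n)\).
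For \(i' \notin I\), we have \((\sigma_{i'} - 1)u_i \approx (\sigma_i - 1)u_{i'}\), and applying \(R\) gives \((\sigma_{i'} - 1)Ru_i \approx 0\).
By Theorem~\ref{thm:ax}, \(Ru_i \approx a_i\) for some \(a_i \in L_n\).
By the additive form of Hilbert's Theorem~90, \(u_i - Ru_i = (\sigma_i - 1)w\) for some \(w \in F\).
Then \(z - w\) satisfies~\eqref{eq:approx} on \(I \cup \{i\}\).
After \(r\) such steps, we obtain~\eqref{eq:approx} in full.

From~\eqref{eq:approx} we get \(\bigl(\prod_i\sigma_i^{t_i}\bigr)z - z \approx \sum_i t_ia_i\), uniformly in \(t_i \in \N\).
In particular \(p^na_i \approx 0\).
Put \(x^{(n)} = p^nz\), and define a linear map \(\ell^{(n)} : \gf \to L_n\) by \(\ell^{(n)}(e_i) = a_i\).
Then
\begin{equation} \label{eq:xn}
v\bigl(\exp(\xi)x^{(n)} - x^{(n)} - \ell^{(n)}(\xi)\bigr) \geq 2n - O(\log n) \qquad (\xi \in p^n\Lambda).
\end{equation}
This estimate is unchanged if we add an element of \(L_n\) to \(x^{(n)}\).

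\emph{Step 2: approximate uniqueness.}
Put \(\lambda = \eps(L_{n,S}/L_n)\), and take \(n\) so large that \(n > \lambda + 2\).
Let \(y \in \hat{M}\) and \(\omega \in \R\), and let \(\beta : \gf \to L_n\) be a linear map which kills \(e_{j'}\) for all \(j' \notin S\).
Suppose that
\[
v(\exp(\xi)y - y - \beta(\xi)) \geq \omega \qquad (\xi \in p^n\Lambda).
\]
We claim that \(B = \min_i v(\beta(e_i))\) satisfies
\begin{equation} \label{eq:unique}
B \geq \omega - n - \lambda - 2.
\end{equation}

We may assume that \(\beta \neq 0\), so that the minimum is attained at some \(i \in S\).
Put \(\omega' = \min(\omega,\ 2n + B)\).
We have \(v(gy - y) \geq \omega'\) for all \(g \in \Gal(M/L_{n,S})\).
Hence there is \(y' \in L_{n,S}\) with \(v(y - y') \geq \omega' - 2\), and
\[
v\bigl((\sigma_i - 1)y' - p^n\beta(e_i)\bigr) \geq \omega' - 2.
\]
Taking the normalised trace to \(L_n\) gives \(n + B \geq \omega' - 2 - \lambda\).
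As \(n > \lambda + 2\), this forces \(\omega' = \omega\), and~\eqref{eq:unique} follows.

\emph{Step 3: passage to the limit.}
Let \(n\) be large, and put \(n' = \lfloor 3n/2 \rfloor\).
Apply Step~2 at level \(n'\) to \(y = x^{(n)} - x^{(n')}\) and \(\beta = \ell^{(n)} - \ell^{(n')}\).
By~\eqref{eq:xn}, we may take \(\omega = 2n - O(\log n)\).
We obtain
\[
v(\beta(e_i)) \geq 2n - n' - O(\log n) \geq n/2 - O(\log n).
\]
So \(v(gy - y) \geq 2n - O(\log n)\) for all \(g \in G_{n'}\).
After adding an element of \(L_{n'}\) to \(x^{(n')}\), we may assume that \(v(x^{(n)} - x^{(n')}) \geq 2n - O(\log n)\).

Make these adjustments successively along a sequence \(n_{k+1} = \lfloor 3n_k/2 \rfloor\).
Then \(x^{(n_k)}\) converges to some \(x_j \in \hat{M}\), and \(\ell^{(n_k)}\) converges to some linear map \(\ell\).
For \(n_k \leq n \leq n_{k+1}\) and \(\xi \in p^n\Lambda\), the estimate~\eqref{eq:xn} at level \(n_k\) gives
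\[
v(\exp(\xi)x_j - x_j - \ell(\xi)) \geq \min(2n_k,\ n + n_k/2) - O(\log n) \geq 4n/3 - O(\log n).
\]
Thus \(x_j\) is differentiable with \(\D x_j = \ell\), and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:upper} and Proposition~\ref{prop:vectors}, the differentials \(\D x_j\), for \(j \notin S\), form a basis of \(\Dc\).
Hence \(\dim\sen = r\), and Proposition~\ref{prop:growth} applies.
\end{proof}

\subsection{Admissible representations}

\begin{proposition} \label{prop:zero}
The group \(J\) is finite if and only if \(r = 0\).
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:inertia}, the group \(J\) is finite if and only if \(\delta_n = \delta(L_{n+1}/L_n)\) vanishes for all large \(n\).
This condition implies that \(r = 0\).

Conversely, if \(r = 0\), then \(\sum_n\delta_n\) converges.
Choose \(k\) with \(2^{k-1} > kd\), and then \(n_0 \geq k\) with \(\sum_{n \geq n_0}\delta_n < 1/2\).
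Choose \(n \geq n_0\) for which \(\delta_n\) is largest.

The field \(L_{n+1}\) is the compositum of the \(d\) fields \(L_{n\one + \one_{\{i\}}}\).
So one of them has different at least \(\delta_n/d\) over \(L_n\).
For this \(i\), apply~\eqref{eq:doubling} to the cyclic extension \(L_{n\one + k\one_{\{i\}}}/L_n\), whose different is less than \(1/2\).
We get
\[
2^{k-1}\delta_n/d \leq \delta(L_{n+k}/L_n) \leq k\delta_n.
\]
Hence \(\delta_n = 0\), and by maximality \(\delta_{n'} = 0\) for all \(n' \geq n_0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Let \(\rho : G_L \to \GL_s(\Qp)\) be the representation, and let \(M\) be the fixed field of its kernel, so that \(G\) is the image of \(\rho\).
The representation is \(C\)-admissible if and only if there is \(B \in \GL_s(C)\) with \(g(B) = \rho(g)^{-1}B\) for all \(g \in G_L\).

Suppose that such a \(B\) exists.
Its entries lie in \(\hat{M}\) and are differentiable, with \(\D B(\xi) = -\xi B\), where \(\gf\) is viewed as a Lie algebra of matrices.
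So the matrix coefficients of \(\gf\) belong to \(\Dc\), and \(\sen = 0\).
By Theorem~\ref{thm:growth} and Proposition~\ref{prop:zero}, the group \(J = \rho(J_L)\) is finite.

Conversely, suppose that \(J\) is finite.
Choose \(n\) such that \(M/L_n\) is almost tame and \(\rho \equiv 1 \bmod p^2\) on \(G_n\).
By Hilbert's Theorem~90, it suffices to trivialise \(\rho\) on \(G_n\).
We use the averaging argument of Tate and Sen~\cite{Tate1967,Sen1980}.

Let \(g \mapsto U_g\) be a continuous cocycle of \(G_n\) with values in \(\GL_s(\Oc_{\hat{M}})\), such that \(U \equiv 1 \bmod p^k\) for some \(k \geq 2\).
Choose an open normal subgroup \(H\) of \(G_n\) on which \(U \equiv 1 \bmod p^{k+2}\).
Choose \(\alpha \in M^H\) of trace \(1\) over \(L_n\), with \(v(\alpha) \geq -1\).
Put \(B_k = \sum_t t(\alpha)U_t\), where \(t\) runs through a set of representatives of \(G_n/H\).
Then
\[
B_k \equiv 1 \bmod p^{k-1}, \qquad B_k^{-1}U_g\,g(B_k) \equiv 1 \bmod p^{k+1}.
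\]
Start from \(U = \rho\) and iterate.
The product \(B_2B_3\cdots\) converges to a matrix which trivialises \(\rho\).
\end{proof}

\subsection{The Lie algebra of almost inertia}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let \(\jf\) be the Lie algebra of \(J\), and let \(\hf\) be the subspace in the statement.
A \(\Qp\)-valued linear form on \(\gf\) kills \(\hf\) if and only if it belongs to \(\Dc\).

The extension \(M^J/L\) is almost tame, so its Sen space vanishes by Theorem~\ref{thm:growth}.
Its differentiable vectors are differentiable vectors of \(\hat{M}\).
Thus \(\Dc\) contains every linear form which kills \(\jf\), and \(\hf \subseteq \jf\).

Suppose that \(\hf \neq \jf\).
For \(g \in G\) and \(x\) differentiable, we have \(\D(gx)(\xi) = g\bigl(\D x(\Ad(g^{-1})\xi)\bigr)\).
So \(\hf\) is stable under \(\Ad(G)\), and in particular it is an ideal.
Then \(H = \exp(\hf \cap \Lambda)\) is a closed normal subgroup of \(G\), and the image \(\bar{\Lambda}\) of \(\Lambda\) in \(\gf/\hf\) is a small lattice for \(G/H\).
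Let \(K_n \subseteq M^H\) be the fixed field of \(\exp(p^n\bar{\Lambda})\).

The almost inertia group of \(M^H/L\) is the image of \(J\), which is infinite.
By Proposition~\ref{prop:zero}, the set of indices which Proposition~\ref{prop:growth} provides for \(M^H/L\) and a basis of \(\bar{\Lambda}\) is not empty.
Let \(\ell : \Lambda \to \bar{\Lambda} \to \Zp\) be the coordinate form of one of these indices.
Let \(X_n/K_n\) be the cyclic extension of degree \(p^n\) cut out by \(\exp(\xi) \mapsto p^{-n}\ell(\xi) \bmod p^n\).
By Proposition~\ref{prop:growth}~(2),
\begin{equation} \label{eq:quotient}
\eps(X_n/K_n) = O(\log n).
\end{equation}

Let \(b\) be a large integer.
The lattice \(\Lambda' = (\hf \cap \Lambda) + p^b\Lambda\) is small.
Let \(L'_n\) be the fixed field of \(\exp(p^n\Lambda')\).
We have \(L'_0 = K_b\) and \(L'_n \cap M^H = K_{n+b}\).
So \(Y_n = X_{n+b}L'_n\) is cyclic of degree \(p^{n+b}\) over \(L'_n\).
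Put
\[
a(n) = \eps(Y_n/L'_n).
\]
We now obtain two incompatible estimates for \(a(n)\).

\emph{An upper bound.}
Since \([L'_1:K_{b+1}]\) divides \(p^d\), the estimate~\eqref{eq:quotient} gives \(a(1) = O(\log b)\).
For \(n \geq 1\), put \(m = \lceil n/2 \rceil\).
The extension \(L'_{n+m}/L'_n\) has group \((\Z/p^m\Z)^d\).
The field \(Y_nL'_{n+m}\) is the layer of degree \(p^{n+b-m}\) of \(Y_{n+m}/L'_{n+m}\).
Proposition~\ref{prop:basechange} and~\eqref{eq:cyclic} give
\[
\begin{split}
n + b - a(n) - m - c_2 &\leq \delta(Y_nL'_{n+m}/L'_{n+m}) \\
&\leq \max\bigl(0,\ n + b - m - a(n+m)\bigr) + 2.
\end{split}
\]
So if \(a(n) + c_2 + 2 < b + \lfloor n/2 \rfloor\), then \(a(n+m) \leq a(n) + c_2 + 2\).

Put \(n_0 = 1\) and \(n_{k+1} = \lceil 3n_k/2 \rceil\).
The constant \(c_2\) does not depend on \(b\), so we can fix \(b\) such that
\[
a(1) + (k+1)(c_2 + 2) < b + \lfloor n_k/2 \rfloor
\]
for all \(k \geq 0\).
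By induction, \(a(n_k) \leq a(1) + k(c_2 + 2)\).
Thus \(a(n_k) = O(\log n_k)\).

\emph{A lower bound.}
The form \(\ell\) kills \(\hf\), so it belongs to \(\Dc\).
Hence \(\ell = \D x\) for \(x = \sum_{j \notin S}\ell(e_j)x_j\), where the \(x_j\) are those of Proposition~\ref{prop:vectors}.
The element \(z = p^{-n-b}x\) satisfies
\[
v\bigl(\exp(\xi)z - z - p^{-n-b}\ell(\xi)\bigr) \geq n/4 - O(1) \qquad (\xi \in p^n\Lambda').
\]
Lemma~\ref{lem:equation}~(2), applied to \(Y_n/L'_n\), gives \(a(n) \geq n/4 - O(1)\).

The two bounds contradict each other.
Therefore \(\hf = \jf\).
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Discrete valuations}
\label{subsec:discrete}

Suppose that \(v\) is discrete on \(L\), with uniformiser \(\pi\) and any residue field.
The infima defining \(i_N\) and \(\delta\) are then attained.
In particular, \(J_L\) is the wild inertia group.

The classical different \(\mathfrak{D}_{E/L}\) satisfies
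\[
\delta(E/L) \leq v(\mathfrak{D}_{E/L}) < \delta(E/L) + v(\pi).
\]
Indeed, every element of valuation at least \(-\delta(E/L)\) has integral trace, whereas some element of valuation \(-\delta(E/L) - v(\pi)\) has trace \(\pi^{-1}\).
We obtain the following.

\begin{corollary}
If \(v\) is discrete on \(L\), then \(v(\mathfrak{D}_{L_n/L}) = rn + O(1)\) for an integer \(r\) with \(0 \leq r \leq d\).
This integer vanishes if and only if the wild inertia subgroup of \(G\) is finite.
\end{corollary}

\begin{remark}
Suppose that \(L\) is finite over \(\Qp\) and that \(M/L\) is infinitely ramified.
By~\cite[\S~6]{BergerColmez2016}, the common kernel of the differentials of the locally analytic vectors of \(\hat{M}\) is the line spanned by Sen's operator.
This line contains \(\sen\), and \(\sen \neq 0\) by Theorem~\ref{thm:lie}.
So the two coincide, and Theorems~\ref{thm:lie} and~\ref{thm:admissible} specialise to Sen's statements.
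\end{remark}

\subsection{Normalised traces}
\label{subsec:traces}

Let \(R_n : M \to L_n\) be the map given on \(L_m\), for \(m \geq n\), by \([L_m:L_n]^{-1}\Tr_{L_m/L_n}\).

\begin{corollary}
The map \(R_n\) is continuous if and only if \(\sen = \hat{M}\otimes_{\Qp}\gf\).
In that case, the norms of the maps \(R_n\) are bounded independently of \(n\).
\end{corollary}

\begin{proof}
The norm of \(R_n\) on \(L_m\) is \(p^{\eps(L_m/L_n)}\).
By Theorem~\ref{thm:growth},
\[
\eps(L_m/L_n) = (d - \dim\sen)(m - n) + O(1). \qedhere
\]
\end{proof}

For \(d = 1\), we obtain the form which Tate's theorem~\cite{Tate1967} takes over an arbitrary \(L\).

\begin{corollary}
Let \(\psi : G_L \to \Zp\) be a continuous surjective homomorphism, cutting out \(M\).
If \(M/L\) is almost tame, then the class of \(\psi\) in \(\HH^1(G_L,C)\) is zero.
Otherwise this class is non-zero, \(\delta(L_n/L) = n + O(1)\), and the maps \(R_n\) are continuous.
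\end{corollary}

\begin{proof}
The subgroup \(J \subseteq \Zp\) is either trivial or infinite.
Apply Theorem~\ref{thm:admissible} to the representation \(\left(\begin{smallmatrix}1 & \psi \\ 0 & 1\end{smallmatrix}\right)\), and Theorems~\ref{thm:growth} and~\ref{thm:lie} to \(M/L\).
\end{proof}

\subsection{Perfectoid fields}
\label{subsec:perfectoid}

The field \(L\) is \emph{perfectoid} if \(v\) is not discrete on \(L\) and the Frobenius of \(\Oc_L/p\) is surjective~\cite[\S~3]{Scholze2012}.
In that case, the almost purity theorem implies that \(\Tr_{E/L}(\Oc_E)\) contains the maximal ideal of \(\Oc_L\) for every finite extension \(E/L\).
See~\cite[\S~6.6]{GabberRamero2003}, and~\cite{CoatesGreenberg1996} for algebraic extensions of \(\Qp\).
The equivalence of the first two conditions below is a reformulation of results found there.

\begin{corollary} \label{cor:perfectoid}
The following conditions are equivalent.
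\begin{enumerate}
\item The field \(L\) is perfectoid.
\item The group \(J_L\) is trivial.
\item Every \(p\)-adic representation of \(G_L\) is \(C\)-admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
Almost purity and Proposition~\ref{prop:inertia} show that (1) implies (2).

Assume (2).
Let \(t \in \Oc_L\) be non-zero, let \(y\) be a \(p\)-th root of \(t\), and put \(N = L(\mu_p,y)\).
Choose \(\alpha \in N\) of trace \(1\) with \(v(\alpha) > 1/p - 1/(p-1)\).
Then \(s = \Tr_{N/L}(\alpha y)\) satisfies \(v(s - y) > v(y) + 1/p\).
So \(v(s) = v(t)/p\) and \(s^p \equiv t \bmod p\).
This proves (1).

By Theorem~\ref{thm:admissible}, (2) implies (3).

Assume (3), and suppose that \(J_L\) is not trivial.
The field \(L\) is not formally real, so \(G_L\) is torsion-free by the Artin--Schreier theorem.
The cyclotomic character has finite image on \(J_L\) by Theorem~\ref{thm:admissible}.
Hence some \(g \neq 1\) in \(J_L\) fixes \(\mu_{p^\infty}\).
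The closed subgroup generated by \(g\) is isomorphic to \(\Zp\).
By Kummer theory, there is \(t \in \bar{L}^\times\) fixed by \(g\) whose \(p\)-th roots are moved by \(g\).
The two-dimensional Kummer representation of \(G_{L(t)}\) attached to \(t\) sends \(g\) to a non-trivial unipotent matrix.
So \(g\) has infinite order in the induced representation of \(G_L\), which contradicts Theorem~\ref{thm:admissible}.
\end{proof}

\subsection{Inertia and slopes}

\begin{example} \label{ex:inertia}
Let \(K\) be the completion of \(\Qp(p^{1/p^\infty})\), and let \(L\) be the completion of \(K(t)\) for the Gauss valuation.
The residue field \(\mathbf{F}_p(t)\) of \(L\) is imperfect, so \(L\) is not perfectoid.
The extension \(L(\mu_{p^\infty})/L\) has infinite inertia group.
It is nevertheless almost tame, because \(K\) is perfectoid and elements of trace \(1\) for \(K(\mu_{p^n})/K\) have trace \(1\) for \(L(\mu_{p^n})/L\).
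Its differents and its Sen space therefore vanish, and the cyclotomic character of \(G_L\) is \(C\)-admissible.
Thus almost inertia cannot be replaced by inertia in our theorems.
\end{example}

\begin{example}
Let \(L\) be the completion of \(\Cp(t_1,\dots,t_d)\) for the Gauss valuation, and let \(M\) be obtained by adjoining all \(p\)-power roots of the \(t_i\).
The monomials in the \(t_i^{1/p^n}\) with exponents less than \(p^n\) form an orthogonal basis of \(L_n\) over \(L\).
So \(\delta(L_n/L) = dn\).
Every positive integer therefore occurs as a slope in Theorem~\ref{thm:growth}.
\end{example}

\end{document}
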